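\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mb}[1]{\mathbf{#1}}

\title{An elementary proof of the integral representation\\
for Dirichlet polynomial kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griffiths and Span\`o represented the orthogonal polynomial kernels of a
Dirichlet distribution as mixtures of univariate Jacobi polynomials. Their
proof rests on Gasper's product formula. We give a short, self-contained
proof whose only special identities are the Beta integral and Vandermonde's
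sum. It includes the case of a parameter below $1/2$, and in two dimensions
it proves the positivity of Gasper's formula in its whole range. The
hypothesis printed in the original statement needs a correction, as we show
by an example. Our proof covers every parameter for which the representation
is true, and it recovers the recursive description of the mixing variable.
\end{abstract}

\section{Introduction}

Let $D_\alpha$ be the Dirichlet distribution with parameter
$\alpha\in(0,\infty)^d$, $d\ge2$, on the simplex
$\Delta=\{\mb x\in[0,1]^d:|\mb x|=1\}$, where $|\mb x|=x_1+\cdots+x_d$, and
put $\theta=|\alpha|$. Let $\Pi_n$ be the space of polynomial functions on
$\Delta$ of degree at most $n$, with $\Pi_{-1}=\{0\}$, and let $V_n$ be the
orthogonal complement of $\Pi_{n-1}$ in $\Pi_n\subset L^2(D_\alpha)$. The
$n$th \emph{Jacobi polynomial kernel} is
\[
Q_n^\alpha(\mb x,\mb y)=\sum_P P(\mb x)P(\mb y),
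\]
where $P$ runs through an orthonormal basis of $V_n$. For $\alpha=(a,b)$ we
write $Q_n^{a,b}(u,v)$ for its value at the points $(u,1-u)$ and $(v,1-v)$.

Lancaster's problem of canonical correlations \cite{L58} asks, in this
setting, which sequences $\rho$ make $\sum_n\rho_nQ_n^\alpha$ a positive
kernel. For $d=2$ the main tool is the product formula
\begin{equation}\label{product}
Q_n^{a,b}(u,v)=\int_0^1Q_n^{a,b}(z,1)\,m_{u,v;a,b}(dz),
\qquad n=0,1,\ldots.
\end{equation}
Gasper \cite{G71,G72} established it, with a probability measure
$m_{u,v;a,b}$, when $a\le b$ and either $a\ge1/2$ or $a+b\ge2$. We write
these conditions as
\[
b\ge a^*,\qquad\text{where}\qquad
a^*:=\begin{cases}a,&a\ge1/2,\\ 2-a,&0<a<1/2.\end{cases}
\]

Griffiths and Span\`o \cite[Proposition 5.4]{GS} extended \eqref{product} to
every $d$: for $\mb x,\mb y\in\Delta$ there is a random variable
$Z\in[0,1]$ such that
\begin{equation}\label{main}
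Q_n^\alpha(\mb x,\mb y)=\E\,Q_n^{\alpha_d,\theta-\alpha_d}(Z,1),
\qquad n=0,1,\ldots.
\end{equation}
Their proof is an induction on $d$ that applies Gasper's theorem at each
step, after a random change of variables. In Proposition~\ref{pr:main} we
prove \eqref{main} from first principles under the condition
\begin{equation}\label{cond}
\alpha_i\ge\alpha_d^*,\qquad i=1,\ldots,d-1.
\end{equation}
Up to the order of the first $d-1$ coordinates, this is the condition under
which the proof in \cite{GS} operates. The hypothesis printed in the
statement there is weaker, and it admits parameters for which \eqref{main}
is false. Nothing is lost by assuming \eqref{cond}, because it is also
necessary (Proposition~\ref{pr:sharp}).

The difficulty in the original argument lies in Gasper's theorem, which was
proved by evaluating the measure through Bessel and hypergeometric functions.
Simpler proofs are known for $a\ge1/2$. The closest to ours is that of
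Koornwinder \cite{K74}, who deduced \eqref{product} from a Laplace-type
integral and a bilinear sum of Bateman, and also obtained an integral for a
product of two Bessel functions of different orders. Carlen, Geronimo and
Loss \cite{CGL} gave an elementary proof for $a\ge1/2$ by means of
self-adjoint Markov operators. Their method was developed, and applied to
Dirichlet laws, by Bakry and Mbarki \cite{BM}. When all $\alpha_i\ge1/2$, Xu
\cite{X98} expressed $Q_n^\alpha$ as a $d$-fold integral of a Gegenbauer
polynomial, which amounts to \eqref{main} with $(1/2,\theta-1/2)$ in place of
$(\alpha_d,\theta-\alpha_d)$. The continuations of that formula to smaller
parameters \cite{NSS,H26} contain derivative terms and are no longer
mixtures.

Our argument has two parts. First, a generating function turns \eqref{main}
into a statement about a product of $d$ power series, one for each
coordinate. The factors can be merged two at a time, with no change of
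variables. Second, for two factors it is enough to treat the boundary
$b=a^*$ of Gasper's region. This boundary lies on the lines $b=a$ and
$b=2-a$, and one classical integral serves for both. On the second line it
applies to only one ordering of the two arguments, but exchanging the
arguments produces a remainder that is visibly positive. The identities
involved are classical. The contribution of this paper is their use to
dispense with Gasper's theorem, in particular for $a<1/2$, where we know of
no earlier elementary proof.

\subsection{Outline of the paper}

Section~\ref{sec:kernels} reduces \eqref{main} to an identity between
generating functions, and Section~\ref{sec:rep} proves that identity. These
two sections contain the whole proof. Section~\ref{sec:GS} recovers the
recursion for $Z$ given in \cite{GS} and explains the correction to the
hypothesis. Section~\ref{sec:pd} records the consequence for Lancaster's
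problem.

\subsection{Notation and facts from distribution theory}\label{sec:facts}

Rising and falling factorials are written $(a)_{(k)}=a(a+1)\cdots(a+k-1)$ and
$a_{[k]}=a(a-1)\cdots(a-k+1)$. Powers and factorials of vectors are products
over the coordinates. If $\mb Y$ has law $D_\alpha$ and $\mb L$ is
multinomial with parameters $(m,\mb x)$, then
\begin{equation}\label{moments}
\E\,\mb Y^{\mb k}=\frac{(\alpha)_{(\mb k)}}{(\theta)_{(|\mb k|)}},
\qquad
\E\,\mb L_{[\mb k]}=m_{[|\mb k|]}\,\mb x^{\mb k}.
\end{equation}
In particular, for $0<c\le b$, the $m$th moment of the
$\mathrm{Beta}(c,b-c)$ law is $(c)_{(m)}/(b)_{(m)}$. Here
$\mathrm{Beta}(c,0)$ means the unit mass at $1$. Probability laws on a fixed
compact interval are determined by their moments, and they converge weakly
whenever all their moments converge.

\section{Polynomial kernels and a generating function}\label{sec:kernels}

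In this section we remove the orthogonal polynomials from the problem. As in
\cite{GS}, define
\[
\xi_m^\alpha(\mb x,\mb y)=\sum_{|\mb l|=m}\binom{m}{\mb l}
\frac{(\theta)_{(m)}}{(\alpha)_{(\mb l)}}\,\mb x^{\mb l}\mb y^{\mb l}.
\]

\begin{proposition}\label{pr:xi}
For all $\alpha\in(0,\infty)^d$ and $m\ge0$,
\begin{equation}\label{xiQ}
\xi_m^\alpha=\sum_{n=0}^m\lambda_{mn}Q_n^\alpha,
\qquad \lambda_{mn}=\frac{m_{[n]}}{(\theta+m)_{(n)}}.
\end{equation}
\end{proposition}

\begin{remark}
This expansion is due to Griffiths \cite{G79}, and for $d=2$ to Bateman (see
\cite{K74}). The proof below is a condensed form of that of
\cite[Proposition 2.1]{GS}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{pr:xi}]
Let $Kf(\mb x)=\E[\xi_m^\alpha(\mb x,\mb Y)f(\mb Y)]$. For $|\mb k|=n$, the
two formulae in \eqref{moments} give in turn
\[
K\mb x^{\mb k}=\frac{\E\,(\alpha+\mb L)_{(\mb k)}}{(\theta+m)_{(n)}}
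\in\lambda_{mn}\mb x^{\mb k}+\Pi_{n-1},
\]
because $(\alpha+\mb L)_{(\mb k)}-\mb L_{[\mb k]}$ is a linear combination of
the $\mb L_{[\mb j]}$ with $|\mb j|<n$. Thus $K$ preserves every $\Pi_n$ and,
being symmetric, every $V_n$. So $K-\lambda_{mn}$ maps $V_n$ into
$V_n\cap\Pi_{n-1}=\{0\}$. The inner product of
$\xi_m^\alpha(\mb x,\cdot)\in\Pi_m$ with $P\in V_n$ is therefore
$\lambda_{mn}P(\mb x)$, which proves \eqref{xiQ}.
\end{proof}

For $a>0$ define the entire function
\[
F_a(t)=\sum_{m=0}^\infty\frac{t^m}{m!\,(a)_{(m)}}.
\]

\begin{corollary}\label{co:gf}
A random variable $Z\in[0,1]$ satisfies \eqref{main} if and only if
\begin{equation}\label{gf}
\prod_{i=1}^dF_{\alpha_i}(x_iy_it)=\E\,F_{\alpha_d}(Zt),
\qquad t\in\mathbb R.
\end{equation}
\end{corollary}

\begin{proof}
The triangular matrix $(\lambda_{mn})$ has non-zero diagonal entries and
depends on $\alpha$ only through $\theta$. Hence \eqref{main} is equivalent to
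\[
\xi_m^\alpha(\mb x,\mb y)=\E\,\xi_m^{\alpha_d,\theta-\alpha_d}(Z,1)
=\frac{(\theta)_{(m)}}{(\alpha_d)_{(m)}}\,\E Z^m,\qquad m=0,1,\ldots,
\]
a reduction also made in \cite{GS}. After division by $m!\,(\theta)_{(m)}$,
the two ends are the coefficients of $t^m$ in \eqref{gf}.
\end{proof}

\section{Integral representation for the Jacobi kernels}\label{sec:rep}

\subsection{The representation for $d\ge2$}

\begin{proposition}\label{pr:main}
Let $\alpha\in(0,\infty)^d$ satisfy \eqref{cond}. For all
$\mb x,\mb y\in\Delta$ there is a random variable $Z$, unique in law, such
that $0\le Z\le(\sum_i\sqrt{x_iy_i})^2\le1$ and
\[
Q_n^\alpha(\mb x,\mb y)=\E\,Q_n^{\alpha_d,\theta-\alpha_d}(Z,1),
\qquad n=0,1,\ldots.
\]
\end{proposition}

By Corollary~\ref{co:gf}, we only have to know how to merge two factors.

\begin{lemma}\label{le:two}
Let $a>0$, $b\ge a^*$ and $p,q\ge0$. There is a probability measure
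$\mu^{a,b}_{p,q}$ on $[0,(\sqrt p+\sqrt q)^2]$, weakly continuous in $(p,q)$,
such that
\begin{equation}\label{two}
F_a(pt)F_b(qt)=\int F_a(wt)\,\mu^{a,b}_{p,q}(dw),\qquad t\in\mathbb R.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr:main}, given the lemma]
Put $W_0=x_dy_d$. For $i=1,\ldots,d-1$, given $W_{i-1}$, draw $W_i$ from
$\mu^{\alpha_d,\alpha_i}_{W_{i-1},\,x_iy_i}$. Then
\[
\E F_{\alpha_d}(W_it)=F_{\alpha_i}(x_iy_it)\,\E F_{\alpha_d}(W_{i-1}t),
\qquad
\sqrt{W_i}\le\sqrt{W_{i-1}}+\sqrt{x_iy_i}.
\]
So $Z=W_{d-1}$ satisfies \eqref{gf}, and
$\sqrt Z\le\sum_i\sqrt{x_iy_i}\le1$ by the Cauchy--Schwarz inequality. The
law of $Z$ is unique because \eqref{gf} fixes its moments.
\end{proof}

It remains to prove the lemma. Comparing coefficients, \eqref{two} says that
the $m$th moment of $\mu^{a,b}_{p,q}$ is
\begin{equation}\label{M}
M_m(p,q):=(a)_{(m)}\sum_{k=0}^m\binom mk
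\frac{p^{m-k}q^k}{(a)_{(m-k)}(b)_{(k)}}
=\sum_{k=0}^m\frac{m_{[k]}\,(m+a-1)_{[k]}}{k!\,(b)_{(k)}}\,p^{m-k}q^k.
\end{equation}

\subsection{Two Beta integrals}

The first integral will give the measure for $q<p$. The second will allow us
to exchange $p$ and $q$.

\begin{lemma}\label{le:power}
Let $b\ge1/2$, and let $T$ be a symmetric random variable such that $T^2$ has
law $\mathrm{Beta}(1/2,b-1/2)$. For real $s$ and $0\le r<1$,
\begin{equation}\label{power}
\E\,(1+r^2+2rT)^s
=\sum_{k=0}^\infty\frac{s_{[k]}\,(s+b-1)_{[k]}}{k!\,(b)_{(k)}}\,r^{2k}.
\end{equation}
\end{lemma}

\begin{proof}
Since $|T|\le1$, the zeros of $r\mapsto1+r^2+2rT$ lie on the unit circle. So
the left side is holomorphic for $|r|<1$, and it suffices to find its Taylor
coefficients. For small $r$,
\[
(1+r^2+2rT)^s=\sum_{i,l\ge0}\frac{s_{[i+l]}}{i!\,l!}\,r^{2i}(2rT)^l.
\]
The odd moments of $T$ vanish, and $\E(2T)^{2j}/(2j)!=1/(j!\,(b)_{(j)})$.
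The coefficient of $r^{2k}$ in the expectation is thus
\[
\sum_{j=0}^k\frac{s_{[k+j]}}{(k-j)!\,j!\,(b)_{(j)}}
=\frac{s_{[k]}}{k!\,(b)_{(k)}}
\sum_{j=0}^k\binom kj(s-k)_{[j]}\,(b+k-1)_{[k-j]}.
\]
By Vandermonde's identity the last sum is $(s+b-1)_{[k]}$.
\end{proof}

\begin{lemma}\label{le:swap}
Let $a=1-\nu$ and $b=1+\nu$ with $0<\nu<1$. For $p,q>0$ put
$h(u)=(1-p/u)(q-u)$. Then
\begin{equation}\label{swap}
q^\nu M_m(p,q)=p^\nu M_m(q,p)
+\frac{(a)_{(m)}}{m!}\int_p^qh(u)^m\,\nu u^{\nu-1}\,du.
\end{equation}
\end{lemma}

\begin{proof}
Write $h(u)^m=\sum_{|j|\le m}c_ju^j$. The integrand has the primitive
$u^\nu G(u)$, where $G(u)=\sum_jc_ju^j\,\nu/(\nu+j)$. To evaluate $G(q)$,
regard $\nu$ as a free parameter. For $\nu>m$ the primitive vanishes at $0$.
Expanding $(1-p/u)^m$ and using the Beta integral, we then get
\begin{align*}
G(q)&=q^{-\nu}\sum_{k=0}^m\binom mk(-p)^k
\int_0^q\nu u^{\nu-k-1}(q-u)^m\,du\\
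&=\sum_{k=0}^m\binom mk\frac{\nu\,m!\,(-p)^kq^{m-k}}{(\nu-k)_{(m+1)}}
=m!\sum_{k=0}^m\binom mk
\frac{p^kq^{m-k}}{(1-\nu)_{(k)}(1+\nu)_{(m-k)}}.
\end{align*}
Both ends are rational functions of $\nu$, so they also agree for $0<\nu<1$.
Thus $G(q)=m!\,M_m(p,q)/(a)_{(m)}$. Since $h(u)=p+q-u-pq/u$ is symmetric in
$p$ and $q$, also $G(p)=m!\,M_m(q,p)/(a)_{(m)}$. The integral equals
$q^\nu G(q)-p^\nu G(p)$, and \eqref{swap} follows.
\end{proof}

\subsection{Product formula for two factors}

\begin{proof}[Proof of Lemma~\ref{le:two}]
We need a positive measure on $I=[0,(\sqrt p+\sqrt q)^2]$ with moments
\eqref{M}. Its mass is then $M_0=1$. The moments are continuous in $(p,q)$,
so by Section~\ref{sec:facts} weak continuity is automatic, and we may assume
that $p,q>0$ and $p\ne q$.

We may also assume that $b=a^*$. Indeed, if $B$ has law
$\mathrm{Beta}(a^*,b-a^*)$, then
\begin{equation}\label{sonine}
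F_b(qt)=\E\,F_{a^*}(Bqt)
\end{equation}
term by term. As $Bq\le q$, we can take
$\mu^{a,b}_{p,q}=\E\,\mu^{a,a^*}_{p,Bq}$. From now on, then, $b\ge1/2$, and
either $b=a$, or $b=2-a$ with $a<1/2$.

\emph{The case $q<p$.} Put $s=m+(a-b)/2$. For either value of $b$, the
numbers $s$ and $s+b-1$ are $m$ and $m+a-1$ in some order. Comparing
\eqref{M} with \eqref{power} at $r=\sqrt{q/p}$ gives
\[
M_m(p,q)=\E\bigl[S^m\,(S/p)^{(a-b)/2}\bigr],
\qquad S=p+q+2\sqrt{pq}\,T.
\]
Here $S\in I$ and $S>0$. The law of $S$, weighted by $(S/p)^{(a-b)/2}$, is
the required measure.

\emph{The case $p<q$.} By the first case, $M_m(q,p)$ is the moment sequence
of a positive measure on $I$. If $b=a$, then $M_m(p,q)=M_m(q,p)$ and we are
done. If $b=2-a$, use \eqref{swap}. Its last term equals
\[
\int_p^q\E\bigl[(C\,h(u))^m\bigr]\,\nu u^{\nu-1}\,du,
\]
where $C$ has law $\mathrm{Beta}(a,1-a)$. Since $0\le h\le q$ on $[p,q]$,
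this too is the moment sequence of a positive measure on $I$. Add the two
measures and divide by $q^\nu$.
\end{proof}

The proof of Proposition~\ref{pr:main} is now complete. For $d=2$ it gives
Gasper's formula \eqref{product} for all $b\ge a^*$, with
\begin{equation}\label{mmu}
m_{u,v;a,b}=\mu^{a,b}_{uv,\,(1-u)(1-v)}.
\end{equation}

\begin{remark}
The function $F_a(-t^2/4)$ is a normalized Bessel function. In that language
\eqref{sonine} is Sonine's first integral, and the case $b=a$ of \eqref{two}
is Gegenbauer's product formula; see \cite{W44}. For equal parameters,
$(\sqrt{W_i})$ is one of Kingman's spherically symmetric random walks
\cite{K63}. Identity \eqref{power} is a form of Gauss's quadratic
transformation of the hypergeometric series. Identity \eqref{swap} is the
classical integral for the error in the diagonal Pad\'e approximation of
$z^\nu$ at $z=1$.
\end{remark}

\section{Connection with the formulation of Griffiths and Span\`o}
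\label{sec:GS}

\subsection{The recursion for the mixing variable}

In \cite{GS} the variable $Z$ is built from the measures $m_{u,v;a,b}$. That
description also follows from \eqref{gf}. Assume \eqref{cond}, and label the
coordinates so that $\alpha_1\ge\cdots\ge\alpha_d$. Then
$\alpha_{j-1}\ge\alpha_j^*$ for all $j\ge2$, because
$\alpha_j\ge\alpha_d^*\ge1/2$ when $j<d$. With the convention $0/0=0$, let
\[
u_j=\frac{x_j}{x_1+\cdots+x_j},\qquad v_j=\frac{y_j}{y_1+\cdots+y_j}.
\]
Set $Z_1=1$ and, for $j=2,\ldots,d$,
\[
\sigma_j=u_j+(1-u_j)\sqrt{Z_{j-1}},\qquad
\tau_j=v_j+(1-v_j)\sqrt{Z_{j-1}},\qquad
Z_j=\sigma_j\tau_j\Phi_j,
\]
where, given $Z_{j-1}$, the variable $\Phi_j$ has law
$m_{u_j/\sigma_j,\,v_j/\tau_j;\,\alpha_j,\alpha_{j-1}}$. This is the
recursion constructed in the proof of \cite[Lemma 5.5]{GS}, where
$u_j/\sigma_j$, $v_j/\tau_j$ and $\sigma_j\tau_j$ appear as $X_j^*$, $Y_j^*$
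and $D_jZ_{j-1}$.

\begin{proposition}
The variable $Z_d$ satisfies \eqref{main}.
\end{proposition}

\begin{proof}
By induction, $Z_j\in[0,1]$. By \eqref{mmu} and \eqref{two},
\[
\E[F_{\alpha_j}(Z_jt)\mid Z_{j-1}]
=F_{\alpha_j}(u_jv_jt)\,
F_{\alpha_{j-1}}\bigl((1-u_j)(1-v_j)Z_{j-1}t\bigr).
\]
Apply this for $j=d,\ldots,2$. We have $x_j=u_j\prod_{i>j}(1-u_i)$ for
$j\ge2$ and $x_1=\prod_{i>1}(1-u_i)$, and likewise for $\mb y$. The result is
therefore \eqref{gf}.
\end{proof}

\subsection{A counterexample and the exact range of parameters}

The statement of \cite[Proposition 5.4]{GS} has
$\alpha_1+\cdots+\alpha_{j-1}$ where its proof uses $\alpha_{j-1}$, both in
the law of $\Phi_j$ and in Gasper's conditions. As printed, it therefore
admits $\alpha=(2,\frac14,\frac14)$. Take $\mb x=\mb y=(0,\frac12,\frac12)$.
By Corollary~\ref{co:gf}, a variable satisfying \eqref{main} would have the
moments \eqref{M} with $a=b=p=q=\frac14$, so that
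\[
\E Z=\frac12,\qquad \E Z^2=\frac{1+10+1}{16}=\frac34.
\]
This is impossible for $Z\in[0,1]$.

To see that \eqref{cond} is the right correction, we quote the necessity half
of Gasper's theorem. It is used nowhere else in this paper.

\begin{theorem}[Gasper \cite{G72}]\label{th:nec}
Let $a,b>0$. If for all $u,v\in[0,1]$ there is a probability measure on
$[0,1]$ satisfying \eqref{product}, then $b\ge a^*$.
\end{theorem}

\begin{proposition}\label{pr:sharp}
If for all $\mb x,\mb y\in\Delta$ some random variable $Z\in[0,1]$ satisfies
\eqref{main}, then \eqref{cond} holds.
\end{proposition}

\begin{proof}
Fix $i<d$, and take $(x_d,x_i)=(u,1-u)$ and $(y_d,y_i)=(v,1-v)$, all other
coordinates being zero. Only two factors remain in \eqref{gf}. By
Corollary~\ref{co:gf} in dimension two, the law of $Z$ satisfies
\eqref{product} with $(a,b)=(\alpha_d,\alpha_i)$. Theorem~\ref{th:nec} gives
$\alpha_i\ge\alpha_d^*$.
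\end{proof}

\section{Positive-definite sequences from the integral representation}
\label{sec:pd}

We end with the application that motivated \eqref{main}; compare
\cite[Section 7]{GS}. The passage from a product formula to such a
characterization goes back to Bochner \cite{B54}; see also \cite{BH}.

For a sequence $\rho$ with $\rho_0=1$, let $T_\rho$ be the linear operator on
polynomials that multiplies $V_n$ by $\rho_n$. Call $\rho$
\emph{positive-definite for $D_\alpha$} if $T_\rho$ preserves non-negativity
on $\Delta$. When $\sum_n\rho_nQ_n^\alpha$ converges uniformly, this means
that its sum is non-negative. Put
\[
R_n(z)=Q_n^{\alpha_d,\theta-\alpha_d}(z,1)\big/
Q_n^{\alpha_d,\theta-\alpha_d}(1,1).
\]

\begin{corollary}
Under \eqref{cond}, a sequence $\rho$ is positive-definite for $D_\alpha$ if
and only if there is a probability measure $\eta$ on $[0,1]$ with
$\rho_n=\int R_n\,d\eta$ for all $n$.
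\end{corollary}

\begin{proof}
Let $\mb e=(0,\ldots,0,1)$. Since
$\xi_m^\alpha(\mb x,\mb e)=\xi_m^{\alpha_d,\theta-\alpha_d}(x_d,1)$, the same
relation holds for the kernels $Q_n$ by \eqref{xiQ}. Hence $R_n(x_d)\in V_n$.
If $\rho$ is positive-definite, then $g\mapsto T_\rho[g(x_d)](\mb e)$ is a
positive, normalized functional on the polynomials on $[0,1]$. It is thus
given by a probability measure $\eta$, and its value at $R_n$ is $\rho_n$.

Conversely, suppose first that $\eta$ has a polynomial density $g\ge0$ with
respect to $\mathrm{Beta}(\alpha_d,\theta-\alpha_d)$. The orthogonal
expansion of $g$ is the finite sum
$g(z)=\sum_n\rho_nQ_n^{\alpha_d,\theta-\alpha_d}(z,1)$. By
Proposition~\ref{pr:main},
\[
\sum_n\rho_nQ_n^\alpha(\mb x,\mb y)=\E\,g(Z)\ge0.
\]
Such measures $\eta$ are weakly dense among the probability measures on
$[0,1]$, and positive-definiteness is preserved by termwise limits.
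\end{proof}

\end{document}
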